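# A normal shock on a curved wall in unsteady potential flow: smooth persistence fails, weighted persistence holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Huang, Xiang and Xiao state that a planar normal shock meeting a wall persists under small compatible perturbations, with a solution in $H^{s+1}$, $s\ge3$, up to the foot of the shock. We show that this theorem is false as stated, so it has no proof at full strength. A solution this smooth must satisfy an extra identity involving the curvature of the wall, and we give two counterexamples. We then give a short proof of a corrected theorem, in which derivatives of order three and higher carry a weight at the foot.

## 1. Introduction

### The problem

Let $\mathcal D=\{x_3>W(x_1,x_2)\}$, $N=(-W_1,-W_2,1)$ and $D=(\partial_t,\nabla)$. Subscripts on $W$ denote derivatives. Potential flow is governed by
$$\partial_t\rho+\operatorname{div}(\rho\mathbf v)=0,\qquad \mathbf v=\nabla\Phi,\qquad \Phi_t+\tfrac12|\mathbf v|^2+\frac{\rho^{\gamma-1}-1}{\gamma-1}=B_0, \tag{1}$$
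with the slip condition $N\cdot\mathbf v=0$ on the wall. Here $\gamma>1$, and the sound speed is given by $c^2=\rho^{\gamma-1}$.

The incoming flow $\Phi^-$ is a given solution in $[0,T]\times\mathcal D$. The downstream flow $\Phi^+$ is joined to it across a shock, on which
$$\phi:=\Phi^--\Phi^+=0,\qquad [\rho][\Phi_t]+[\mathbf v]\cdot[\rho\mathbf v]=0. \tag{2}$$
Brackets denote the downstream value minus the upstream value. The *background* is a solution $W=0$, $\Phi^\pm=q_\pm x_1$ with
$$\rho_-<\rho_+,\qquad \rho_-q_-=\rho_+q_+,\qquad q_->c_-,\qquad 0<q_+<c_+ .$$
Put $\mu=q_--q_+>0$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Following [1], set
$$\xi_3=z=x_3-W,\qquad \xi_i=x_i+z\chi(z)\,W_i/|N|^2\quad(i=1,2). \tag{3}$$
Take $y=(\phi,\xi_2,\xi_3)$ as coordinates and $u=x_1$ as the unknown. In [1] the factor $\chi(z)$ is omitted and the map is inverted only for small $z$. Our counterexamples work with or without this factor.

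The downstream region becomes $\Omega=\{y_1>0,\ y_3>0\}$. The shock $\Sigma=\{y_1=0\}$ and the wall $\Gamma=\{y_3=0\}$ meet along the *edge*. Write $\Omega_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\Sigma$. The background becomes $u_b=y_1/\mu$.

Let (P) be the transformed problem with Cauchy data $(u,u_t)=(u_0,u_1)$. It is called (NLP) in [1]. The data are *compatible to order $n$* if the boundary conditions, differentiated up to $n$ times in $t$, hold at $t=0$ when time derivatives are computed from the interior equation. The size of the data is
$$\mathcal E_s=\|u_0-u_b\|_{H^{s+1}}+\|u_1\|_{H^s}+\|W\|_{W^{s+2,\infty}}+\|D(\Phi^--q_-x_1)\|_{H^s((0,T)\times\mathcal D)} .$$

### Previous results

Majda and Thomann [2] proved persistence of shocks away from walls, using the partial hodograph transformation. Yuan [3] treated Euler flow in flat two-dimensional ducts under symmetry assumptions. Curved walls are considered in [4] in two dimensions and in [1] in three. I know of no later proof or correction of the following statement.

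**Claim** ([1, Theorem 2.1]). *Let $s\ge3$ and $q_-\rho_+-q_+\rho_--\rho_+>0$. There are $T_0,\epsilon_0,C>0$ with the following property. If $T\le T_0$, $W_2(x_1,0)=0$, the data are compatible to order $s+1$, and $\mathcal E_s\le\epsilon\le\epsilon_0$, then (P) has a unique solution with $\|u-u_b\|_{H^{s+1}(\Omega_T)}\le C\epsilon$.*

The space-time norms in [1] contain a factor $e^{-\eta t}$ with $\eta\ge\eta_0$. We have fixed $\eta=\eta_0$, which gives equivalent norms. All references to [1] are to the arXiv version.

For *steady* flow, it is classical in aerodynamics that a normal shock is singular where it meets a curved wall (Zierep [5]; see also [6]). That observation is the source of our counterexamples.

### New results

Call $u$ *regular* if $u\in C^1(\overline{\Omega_T})$ and $D^2u\in L^2(0,T;C(\mathcal K))$ for every compact $\mathcal K\subset\overline\Omega$. By Sobolev embedding, $u$ is regular if $u-u_b\in H^4(\Omega_T)$. The following theorems hold for every background.

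**Theorem 1.** *Let $s\ge3$ and $\epsilon>0$. There are $T_1>0$ and data on $[0,T_1]$, compatible to any prescribed finite order, with $W_2(x_1,0)=0$ and $\mathcal E_s\le\epsilon$, such that (P) has no regular solution on $\Omega_T$ for any $T\in(0,T_1]$.*

**Theorem 2.** *For every $T>0$ there are $w_0,w_1\in C_c^\infty(\Omega)$ with the following property. The data*
$$W=\epsilon^2\cos x_2,\qquad \Phi^-=q_-x_1,\qquad u_0=u_b+\epsilon w_0,\qquad u_1=\epsilon w_1$$
*are compatible to all orders. For each $C$ and all sufficiently small $\epsilon>0$, no regular solution satisfies $\|u-u_b\|_{H^2\cap W^{1,\infty}(\Omega_T)}\le C\epsilon$.*

Each theorem disproves the Claim for every $s\ge3$. The first shows that shortening the time does not help. The second shows that a uniform incoming flow does not help.

The shock nevertheless persists. Let $r=\min\{1,(y_1^2+y_3^2)^{1/2}\}$.

**Theorem 3.** *Let $k\ge2$, $6<p<\infty$ and $T>0$. There are an integer $s=s(k)$ and constants $\epsilon_0,C>0$ with the following property. If the data are compatible to order $k+9$ and $\mathcal E_s\le\epsilon\le\epsilon_0$, then (P) has exactly one solution satisfying*
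$$\|\partial_tDu\|_{L^\infty(\Omega_T)}+\sum_{|\alpha|\le k}\ \sup_{0\le t\le T}\big\|r^{(|\alpha|-2)_+}D^\alpha(u-u_b)\big\|_{L^2\cap L^p(\Omega)}\le C\epsilon . \tag{4}$$

Theorem 3 is weaker than the Claim in two respects. It has a weight, which by Theorem 2 cannot be dropped when $k\ge3$. It also requires smoother data, and I have not optimized $s(k)$. On the other hand, it needs neither $W_2(x_1,0)=0$ nor the extra inequality on the background.

The proof uses a variational form of (P), the ordinary energy estimate, and one trace estimate. We differentiate the evolution only in time and recover spatial derivatives by ellipticity, as Dafermos and Hrusa [7] and Koch [8] do in smooth domains. The coordinates (3) and the reflection across the wall come from [1, 4], but we use no result of those papers.

**The gap in [1].** Theorem 3.1 there asserts smooth solvability of a linear problem with $\mathcal Bw=g$ on $\Sigma$ and $\partial_3w=0$ on $\Gamma$. At the background, $\mathcal B=b_0\partial_t+b_1\partial_1$ has constant coefficients. A smooth solution therefore forces $\partial_3g=\mathcal B\partial_3w=0$ on the edge at all times, which is not assumed. Reflection produces an $H^2$ solution, and the later estimates presuppose that its higher derivatives exist.

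## 2. The obstruction

For vectors $e,e'$ write $W''(e,e')=\sum_{i,l\le2}W_{il}e_ie'_l$. The second condition in (2) says that the two quantities
$$\mathfrak m^\pm=\rho^\pm\big([\Phi_t]+[\mathbf v]\cdot\mathbf v^\pm\big)$$
have a common value $\mathfrak m$ on the shock. At the background, $\mathfrak m=-\mu\rho_+q_+<0$.

**Lemma 1 (edge identity).** *Let $W$ be smooth and $\Phi^-\in C^2$. Let $u$ be regular and satisfy both boundary conditions. For almost every $t$, at every point of the edge where $\partial_1u>0$,*
$$2W''([\mathbf v],[\rho\mathbf v])=\mathfrak m\,\big[W''(\mathbf v,\mathbf v)/c^2\big]. \tag{5}$$

*Proof.* We work in the variables $x$. For almost every $t$, the second derivatives of $\Phi^\pm$ are continuous in $x$ up to the edge, and the boundary conditions may be differentiated tangentially.

Put $\partial_N=N\cdot\nabla$. Differentiate the slip condition in $t$, and along a vector $e$ tangent to the wall. Since $\nabla\mathbf v$ is symmetric, both flows satisfy
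$$\partial_N\Phi_t=0,\qquad e\cdot\partial_N\mathbf v=W''(e,\mathbf v)$$
on the wall. Both $\mathbf v^+$ and $\mathbf v^-$ are tangent to the wall. Bernoulli's law therefore gives $\partial_N\rho=-\rho\,W''(\mathbf v,\mathbf v)/c^2$, and hence
$$\partial_N\mathfrak m^\pm=-\mathfrak m^\pm\,\frac{W''(\mathbf v^\pm,\mathbf v^\pm)}{(c^\pm)^2}+2\rho^\pm W''([\mathbf v],\mathbf v^\pm).$$
The slip conditions also give $\partial_N\phi=0$, so $N$ is tangent to the shock at the edge. Since $\mathfrak m^+-\mathfrak m^-$ vanishes on the shock, its $N$-derivative vanishes at the edge. This is (5). ∎

Suppose that $W=W(x_1)$ near the edge point. Then (5) reads
$$W_{11}\cdot\Big(2[\mathbf v_1][\rho\mathbf v_1]-\mathfrak m\,[\mathbf v_1^2/c^2]\Big)=0. \tag{6}$$
At the background the second factor equals $\mu\rho_+q_+(q_+^2/c_+^2-q_-^2/c_-^2)\ne0$. So the foot of a regular solution near the background cannot enter a region where $W_{11}\ne0$. We now construct data that push it into such a region.

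We use the classical local existence theorem for the barotropic Euler equations with the slip condition in a smooth bounded domain $\mathcal O\subset\mathbb R^3$ [9, 10]. It says that data in $H^l$, $l\ge3$, with positive density and compatible to order $l-1$, have a solution in $H^l((0,T_1)\times\mathcal O)$ for some $T_1>0$.

**Proof of Theorem 1.** Fix a large integer $\nu$, and then a small $\delta>0$.

*Step 1: the wall.* Let $W=\delta\,\omega(x_1)\chi(x_2)$, where $\omega$ is smooth, supported in $[-1,0]$, and equal to $e^{1/x_1}$ on $(-\frac14,0)$. Then $\omega''>0$ on that interval, and the wall is flat for $x_1\ge0$.

*Step 2: the incoming flow.* Set
$$\Psi=q_-x_1+\chi(z)\sum_{i=1}^\nu\psi_i(x_1,x_2)z^i,\qquad \psi_1=q_-W_1/|N|^2 .$$
Then $\Psi$ satisfies the slip condition. In the steady form of (1), the coefficient of $\partial_z^2\Psi$ on the wall is $\rho|N|^2\neq0$. We can therefore choose $\psi_2,\dots,\psi_\nu$ successively so that the steady equation holds up to $O(z^{\nu-1})$. These functions are smooth, of size $O(\delta)$, and supported in $\operatorname{supp}W$. Thus $\Psi=q_-x_1$ for $x_1\ge0$ and for $|x|\ge2$.

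Take a smooth bounded domain $\mathcal O$ that agrees with $\mathcal D$ in $|x|<7$. Take a radial cutoff $\vartheta$ equal to $1$ for $|x|\le5$ and to $0$ for $|x|\ge6$. Solve the Euler equations in $\mathcal O$, with pressure $\rho^\gamma/\gamma$, initial velocity $\nabla(\vartheta\Psi)$, and the initial density that (1) assigns to $\Psi$.

These data are compatible to an order that tends to infinity with $\nu$. In $|x|<5$ this holds because they are steady up to $O(z^{\nu-1})$. In $2<|x|<7$ it holds by symmetry in $x_3$. Elsewhere the fluid is at rest.

The solution is irrotational by Kelvin's theorem. By finite propagation speed it equals the uniform state in $3<|x|<4$ for a short time. Replace it by that state in $|x|\ge4$, and define $\Phi^-$ by integrating Bernoulli's law in time from $\Phi^-(0)=\Psi$. This is an exact incoming flow in $\mathcal D$, with as many derivatives as we wish.

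Its contribution to $\mathcal E_s$ is an integral over $(0,T_1)$, so it tends to zero with $T_1$. By the equation, $\Phi^--q_-x_1$ vanishes to as high an order as we wish on $\{t=0,\ x_1\ge0\}$.

*Step 3: the downstream data.* Consider the flat problem, with $W=0$ and $\Phi^-=q_-x_1$. Set
$$U=u_b+\chi(y_1)\sum_{i=0}^\nu U_i(t,y_2,y_3)\,y_1^i,\qquad U_0=-\delta t\,\chi(y_2)\chi(y_3),\qquad |t|\le1 .$$
At the background, the derivative of the shock condition with respect to $\partial_1u$ is a nonzero multiple of $c_+^2-q_+^2$. So is the coefficient of $\partial_1^2u$ in the equation; see (9) and (10) below.

The implicit function theorem therefore determines $U_1$ so that the shock condition holds. We then choose $U_2,\dots,U_\nu$ so that the equation holds up to $O(y_1^{\nu-1})$. All $U_i$ are smooth, of size $O(\delta)$, compactly supported in $(y_2,y_3)$, and independent of $y_3$ near $y_3=0$. Hence $(u_0,u_1)=(U,U_t)|_{t=0}$ is compatible for the flat problem to any prescribed order, if $\nu$ is large.

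Since $u_0=0$ on $\Sigma$ and $\partial_1u_0>0$, we have $u_0\ge0$. So the compatibility conditions involve only the derivatives of $W$ and $\Phi^-$ on $\{t=0,\ x_1\ge0\}$, where they agree with those of the flat problem. The data are therefore compatible for (P). For small $\delta$ and $T_1$ we have $\mathcal E_s\le\epsilon$.

*Step 4: contradiction.* Let $u$ be a regular solution. The edge point $y=0$ has $x_2=0$ and $x_1=u(t,0)=-\delta t+o(t)$. For every small $t>0$ it lies in the region where $W=\delta\omega(x_1)$ and $W_{11}>0$. By continuity, the states there are within $O(\delta)$ of the background. This contradicts (6). ∎

## 3. A variational form of (P)

Greek indices run from $0$ to $3$, with $\xi_0=y_0=t$, and repeated indices are summed.

Regard the pressure $P=\rho^\gamma/\gamma$ as a function of $D\Phi$. By (1),
$$P'=-(\rho,\rho\mathbf v),\qquad P''(\zeta,\zeta)=\rho c^{-2}(\zeta_0+\mathbf v\cdot\zeta')^2-\rho|\zeta'|^2,\qquad \zeta=(\zeta_0,\zeta').$$
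With $J=\det(\partial x/\partial\xi)$, define
$$\Lambda(t,\xi,\pi)=J\big\{P(D\Phi^--\pi_\alpha D\xi_\alpha)-P(D\Phi^-)+P'(D\Phi^-)\cdot\pi_\alpha D\xi_\alpha\big\}.$$
For $\pi=D_{t,\xi}\phi$ we have $\Lambda_{\pi_\alpha}=J\,([\rho],[\rho\mathbf v])\cdot D\xi_\alpha$. Since $\Phi^-$ solves (1), the downstream equation is $\operatorname{div}_{t,\xi}\Lambda_\pi=0$. The shock condition is $\pi\cdot\Lambda_\pi=0$.

On the wall, $\nabla\xi_3=N$ is orthogonal to $\nabla\xi_1$ and $\nabla\xi_2$. So the slip condition is $\pi_3=0$, and $\Lambda_{\pi_3}=-J\rho^+|N|^2\pi_3$ there.

Use $\bar u=\xi_1$ as the unknown in place of $u=x_1$. For $\zeta=D\bar u$ we have $\pi(\zeta)=(-\zeta_0,1,-\zeta_2,-\zeta_3)/\zeta_1$. Put
$$\ell(t,y,\bar u,\zeta)=\zeta_1\,\Lambda\big(t,\bar u,y_2,y_3,\pi(\zeta)\big).$$
Then $\ell_{\zeta_1}=\Lambda-\pi\cdot\Lambda_\pi$, and $\ell_{\zeta_\alpha}=-\Lambda_{\pi_\alpha}$ for $\alpha\ne1$. Also $\partial_{y_1}=\zeta_1\partial_{\xi_1}$, and $\partial_{y_\alpha}=\partial_{\xi_\alpha}+\zeta_\alpha\partial_{\xi_1}$ for $\alpha\ne1$. These identities give $\partial_\alpha\ell_{\zeta_\alpha}-\ell_{\bar u}=-\operatorname{div}_{t,\xi}\Lambda_\pi$. Thus (P) is
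$$\partial_\alpha\ell_{\zeta_\alpha}=\ell_{\bar u}\ \text{ in }\Omega,\qquad \ell_{\zeta_1}=\Lambda\ \text{ on }\Sigma,\qquad \partial_3\bar u=0\ \text{ on }\Gamma. \tag{7}$$
The formula for $\Lambda_{\pi_3}$ on the wall shows that
$$\ell_{\zeta_3\zeta_\beta}=0\qquad\text{when }\beta\ne3,\ y_3=0,\ \zeta_3=0. \tag{8}$$

Because $\zeta_1\pi(\zeta)$ is affine in $\zeta$, we have $\ell_{\zeta\zeta}=\zeta_1\Lambda_{\pi\pi}(d\pi,d\pi)$. At the background, $d\pi(\zeta)=-\mu(\zeta_0,\mu\zeta_1,\zeta_2,\zeta_3)$ and $\Lambda_\pi=(\rho_+-\rho_-,0,0,0)$. So there $\ell_{\zeta\zeta}=\bar a$ and $d\Lambda(\zeta)=-b\zeta_0$, where
$$\bar a(\zeta,\zeta)=\mu\rho_+\Big\{\frac{(\zeta_0+\mu q_+\zeta_1)^2}{c_+^2}-\mu^2\zeta_1^2-\zeta_2^2-\zeta_3^2\Big\},\qquad b=\mu(\rho_+-\rho_-)>0. \tag{9}$$
Note that $\bar a^{00}>0$, and that the spatial block of $\bar a$ is diagonal and negative definite.

For a symmetric matrix $a(t,y)$ consider the problem
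$$L_av:=\partial_\alpha(a^{\alpha\beta}\partial_\beta v)=F,\qquad B_av:=a^{1\beta}\partial_\beta v+bv_t=G\ \text{ on }\Sigma,\qquad \partial_3v=0\ \text{ on }\Gamma. \tag{10}$$
The linearization of (7) at the background is (10) with $a=\bar a$.

Fix $p>6$. Call $a$ *admissible* if $a^{3\beta}=0$ on $\Gamma$ for $\beta\ne3$, and
$$\|a-\bar a\|_{L^\infty}+\|\partial_ta\|_{L^\infty}+\sup_t\|\nabla a\|_{L^p+L^\infty}$$
is sufficiently small. The weak form of (10) is then
$$\int_\Omega\big\{\partial_t(a^{0\beta}\partial_\beta v)\psi-a^{i\beta}\partial_\beta v\,\partial_i\psi\big\}+b\int_\Sigma v_t\psi=\int_\Omega F\psi+\int_\Sigma G\psi,\qquad\psi\in H^1(\Omega). \tag{11}$$
Take $\psi=v_t$. The mixed second-order terms cancel, and the first integral equals
$$\frac12\frac d{dt}\int_\Omega\big(a^{00}v_t^2-a^{il}\partial_iv\,\partial_lv\big)+O\big(\|Dv\|_{L^2}^2\big).$$
For $v\in H^2(\Omega_T)$ with zero Cauchy data, Gronwall's inequality gives
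$$\|v\|_{H^1(\Omega_T)}+\|v_t\|_{L^2(\Sigma_T)}\lesssim\|F\|_{L^2(\Omega_T)}+\|G\|_{L^2(\Sigma_T)}. \tag{12}$$

## 4. Proof of Theorem 2

*A linear wave that moves the foot.* Put $M=q_+/c_+<1$ and
$$Y=\Big(\frac{y_1}{\mu\sqrt{1-M^2}},\,y_2,\,y_3\Big),\qquad\tau=c_+\sqrt{1-M^2}\,t+MY_1 .$$
Up to constant factors, $L_{\bar a}=\partial_\tau^2-\Delta_Y$ and $B_{\bar a}=\partial_{Y_1}-b'\partial_\tau$, with $b'>0$.

Take $d>0$ and a nonzero $f\in C_c^\infty(-\varrho,\varrho)$, where $\varrho<(1-M)d$. With $R=|Y-(d,0,d)|$, define the smooth spherical wave
$$h_0=\frac{f(\tau-Md-R)-f(\tau-Md+R)}{R}.$$
Let $h$ be the sum of $h_0$ and its three mirror images, with signs making $h$ odd in $Y_1$ and even in $Y_3$. Then $w=(\partial_{Y_1}+b'\partial_\tau)h$ solves (10) with $a=\bar a$ and $F=G=0$. Indeed, $(\partial_{Y_1}^2-b'^2\partial_\tau^2)h$ is odd in $Y_1$.

In $\overline\Omega$, the support of $h$ lies in $R\le|\tau-Md|+\varrho$, since the image centres are farther away. At $t=0$ this implies $R\le MR+\varrho$, so $R<d$. Hence the Cauchy data $w_0,w_1$ of $w$ belong to $C_c^\infty(\Omega)$.

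At $Y=0$ we have $R=\sqrt2d$. For $|\tau-Md-R|<\varrho$ we get $w=2\sqrt2(f'/R+f/R^2)$ there, which is not identically zero. For small $d$, these times lie in $0<t<T$.

*The nonlinear problem.* For $W=W(x_2)$ and $\Phi^-=q_-x_1$, the function $u_b$ is an exact solution, and $\bar u=u$. Our data agree with $u_b$ near $\partial\Omega$, so they are compatible to all orders.

Suppose that regular solutions $u^\epsilon$ with the stated bound exist along a sequence $\epsilon\to0$. Since $\mathbf v^-_2=0$, identity (5) becomes
$$W_{22}\,(\mathbf v^+_2)^2\,\big(2\rho^+-\mathfrak m/(c^+)^2\big)=0 .$$
The last factor is positive, and $W_{22}$ has isolated zeros. By continuity, $\mathbf v_2^+=0$ on the whole edge. The slip condition then gives $\mathbf v_3^+=0$.

So $\nabla\phi$ is parallel to the $x_1$-axis along the edge, and $u^\epsilon=x_1$ is independent of $y_2$ there. The trace from $H^2(\Omega_T)$ to $L^2$ of the space-time edge is bounded, and $u_b=0$ on the edge. Hence $u^\epsilon$ is square integrable on the edge, and must vanish there.

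A subsequence of $(u^\epsilon-u_b)/\epsilon$ converges weakly in $H^2(\Omega_T)$. On compact sets, $\ell$ and its derivatives differ from their flat versions by $O(\epsilon^2)$. Also $Du^\epsilon-Du_b=O(\epsilon)$ uniformly. Taylor expansion in (7) shows that the limit solves the homogeneous linearized problem with data $w_0,w_1$. By (12) it equals $w$. But the limit vanishes on the edge and $w$ does not. ∎

## 5. The linear problem

### Elliptic regularity

Define spaces of functions on $\Omega$ by $Y_1=L^2$, $Y_2=L^2\cap L^6$ and
$$Y_j=\{f:\ r^{|\alpha|}\nabla^\alpha f\in L^2\cap L^p\ \text{ for }|\alpha|\le j-3\}\qquad(j\ge3).$$
Put $E_0=L^2$ and $E_j=\{f:\ f,\nabla f\in Y_j\}$ for $j\ge1$. The Sobolev and Hölder inequalities give three facts.

* $E_{j-1}\subset Y_j$.
* Multiplication by an element of $E_3$, or by an entry of an admissible matrix, is bounded on $E_0,\dots,E_3$ and on $L^2(\Sigma)$.
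* If $j\ge3$ and $f\in E_j$, then $r^{|\alpha|}\nabla^\alpha f\in W^{1,p}\subset L^\infty$ for $|\alpha|\le j-3$. Hence $f$ multiplies $Y_j$. So $E_j$ is an algebra, stable under smooth functions that vanish at $0$.

Let $\Delta_0=-\sum_{i=1}^3\bar a^{ii}\partial_i^2$, a Laplacian in rescaled coordinates.

**Lemma 2.** *For $j\ge1$, $f\in Y_j$ and $g\in E_j$, the problem*
$$v-\Delta_0v=f,\qquad\partial_1v=g\ \text{ on }\Sigma,\qquad\partial_3v=0\ \text{ on }\Gamma$$
*has a unique solution in $H^2$. It satisfies $\|(v,\nabla v)\|_{E_j}\lesssim\|f\|_{Y_j}+\|g\|_{E_j}$.*

*Proof.* Extend $f$ and $g$ evenly in $y_3$. This preserves $L^q$ and $W^{1,q}$. For $1<q<\infty$, the half-space Neumann problem for $1-\Delta_0$ is uniquely solvable in $W^{2,q}$ when the source is in $L^q$ and the boundary datum is the trace of a $W^{1,q}$ function. The solution operator does not depend on $q$; see [11]. The solution is even by uniqueness. This proves the cases $j\le3$.

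For $j>3$, cover $\Omega$ by balls $B$ of radius $\varrho\simeq r$ whose doubles have bounded overlap. We may assume that either $2B\subset\Omega$, or $B$ is centred on one face and $2B$ misses the other. Apply the interior or flat-boundary estimate of [11] to $v$ minus an affine function. By scaling and Poincaré's inequality,
$$\varrho^i\|\nabla^{i+2}v\|_{L^q(B\cap\Omega)}\lesssim\|\nabla^2v\|_{L^q(2B\cap\Omega)}+\sum_{l\le i}\varrho^l\|\nabla^l(\Delta_0v,\nabla g)\|_{L^q(2B\cap\Omega)} .$$
Sum the $q$-th powers for $q=2$ and $q=p$, and induct on $i\le j-3$. ∎

Below, $C^\infty(E)$ and $H^n(E)$ are spaces of $E$-valued functions of $t$.

**Lemma 3.** *Let $a$ be admissible and $j_0\ge1$. For $0\le j\le j_0$, suppose that $a-\bar a$ has small norm as a multiplier of $E_j$, and is smooth in $t$ in that norm. Let $F\in C^\infty(Y_{j_0})$ and $G\in C^\infty(E_{j_0})$ vanish for $t\le0$. Then (10) has a solution with $v,Dv\in C^\infty(E_{j_0})$ that vanishes for $t\le0$.*

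*Proof.* Apply Galerkin's method in $H^1(\Omega)$ to (11). The derivative $V=\partial_t^nv$ satisfies (11) with data $\partial_t^nF,\partial_t^nG$ and the additional term
$$\int_\Omega(\partial_tK^0\,\psi-K^i\partial_i\psi),\qquad K^\alpha=[\partial_t^n,a^{\alpha\beta}]\partial_\beta v. \tag{13}$$
Take $\psi=V_t$ and integrate $K^i\partial_iV_t$ by parts in time. Since $K$ contains at most $n-1$ time derivatives of $Dv$, Gronwall's inequality and induction bound every $\partial_t^nv$ in $L^\infty(H^1)$. We obtain a weak solution in $C^\infty(H^1)$.

For fixed $t$, consider the map
$$V\mapsto\big(V+\partial_i(a^{il}\partial_lV),\ a^{1l}\partial_lV|_\Sigma\big).$$
Up to a constant factor in the second component, it is a small perturbation of the isomorphism in Lemma 2. So it is an isomorphism between the same spaces for $j\le j_0$. By coercivity, its inverse gives the unique $H^1$ weak solution.

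Suppose that $v,Dv\in C^\infty(E_{j-1})$. Then $v\in C^\infty(E_j)$. In the equation for $V=\partial_t^nv$, move every term other than $\partial_i(a^{il}\partial_lV)$ to the right. By induction on $n$, the vector $a^{i0}V_t+K^i$ lies in $E_j$, and its third component vanishes on $\Gamma$. So the source lies in $Y_j$ and the datum on $\Sigma$ lies in $E_j$, with bounds uniform in $t$. Hence $V,\nabla V\in L^\infty(E_j)$ for all $n$. Induction on $j$ completes the proof. ∎

### The trace estimate

Estimate (12) controls only $v_t$ on the shock, but we need all of $Dv$. The usual multiplier $\partial_1v$ requires Lipschitz coefficients, which we do not have. We use instead that the operator is elliptic at the frequencies where $v_t$ does not already control the tangential gradient.

**Lemma 4.** *Let $a$ be admissible, and let $v\in H^2(\Omega_T)$ solve (10) with zero Cauchy data. Then*
$$\|v\|_{H^1(\Omega_T)}+\|(v,Dv)\|_{L^2(\Sigma_T)}\lesssim\|F\|_{L^2(\Omega_T)}+\|G\|_{L^2(\Sigma_T)}. \tag{14}$$

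*Proof. Step 1: an estimate on the whole time axis.* Let $v\in H^2(\mathbb R\times\Omega)$ with $\partial_3v=0$ on $\Gamma$. Put $h=a^{1\beta}\partial_\beta v|_\Sigma$ and $\nabla'=(\partial_2,\partial_3)$. Write $\|\cdot\|$ and $\|\cdot\|_\Sigma$ for space-time $L^2$ norms. We claim that
$$\|(v,\nabla'v)\|_\Sigma\lesssim\|v_t\|_\Sigma+\|h\|_\Sigma+\|v\|_{H^1}+\|L_av\|. \tag{15}$$

Reflect across $\Gamma$. Extend $a^{3\beta}=a^{\beta3}$ oddly for $\beta\ne3$, and extend $v$ and the other entries evenly. The odd entries vanish on $\Gamma$. So the extended $a$ is Hölder continuous with exponent $\theta=1-3/p>\frac12$.

Let $(\tau,\lambda)$ be the Fourier variables of $(t,y_2,y_3)$, and let $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. For a small fixed $\kappa>0$, let $Q$ be the self-adjoint Fourier multiplier with symbol
$$q(\tau,\lambda)=\langle\lambda\rangle^{1/2}\,\chi\Big(\frac{\tau}{\kappa\langle\lambda\rangle}\Big).$$
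This is a symbol of order $\frac12$. The kernels $k_i$ of its dyadic pieces satisfy $\int|k_i(x)||x|^\theta dx\lesssim2^{i(1/2-\theta)}$, which is summable over $i\ge0$. By Young's inequality, $[Q,a]$ is bounded on $L^2$.

Put $V=Qv$. Multiply $L_av$ by $Q^2v$ and integrate by parts:
$$-\int a(DV,DV)=\int[Q,a^{\alpha\beta}]\partial_\beta v\;\partial_\alpha V+\int L_av\;Q^2v+\int_\Sigma h\,Q^2v .$$
We have $-a(DV,DV)\ge c_0|\nabla V|^2-C|V_t|^2$ with $c_0>0$. The support of $q$ gives $\|V_t\|\le\kappa\|\langle\nabla'\rangle V\|$. For small $\kappa$ it follows that
$$\|V\|_{H^1}^2\lesssim\|v\|_{H^1}^2+\|L_av\|^2+\|h\|_\Sigma\,\|\langle\nabla'\rangle v\|_\Sigma .$$
Finally, $\langle\lambda\rangle\le\langle\lambda\rangle^{1/2}q+2|\tau|/\kappa$. By the trace theorem,
$$\|\langle\nabla'\rangle v\|_\Sigma\lesssim\|\langle\nabla'\rangle^{1/2}V\|_\Sigma+\|v_t\|_\Sigma\lesssim\|V\|_{H^1}+\|v_t\|_\Sigma .$$
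The last two displays prove (15).

*Step 2: a finite interval.* Extend $a$ to be constant in $t$ on each side of $[0,T]$, and mollify in $t$ to obtain admissible matrices $a_n$. Approximate $F$ and $G$ in $L^2$ by $F_n\in C_c^\infty(\Omega_T)$ and $G_n\in C_c^\infty(\Sigma_T)$. Lemma 3, with $j_0=1$, gives solutions $v_n$ up to time $T+1$.

Let $\vartheta(t)$ be a cutoff equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Apply (15) to $\vartheta v_n$. By the boundary condition and (12) on $[0,T+1]$, its right side is at most $C(\|F_n\|+\|G_n\|_\Sigma)$.

On $[0,T]$, both $L_{a_n}(v_n-v)$ and $B_{a_n}(v_n-v)$ tend to zero in $L^2$. So $v_n\to v$ in $H^1(\Omega_T)$ by (12), and the bound for the tangential derivatives passes to $v$. The boundary condition then bounds $\partial_1v$ on $\Sigma_T$. ∎

### Higher derivatives

Fix $k\ge2$. For $n\ge k+5$, let $\mathcal A_n$ be the space of functions on $(-\infty,T)\times\Omega$ that vanish for $t<0$ and have finite norm
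$$\|f\|_{\mathcal A_n}=\sum_{j=0}^{k+1}\|f\|_{H^{n-j}(E_j)}+\|f|_\Sigma\|_{H^n(L^2(\Sigma))}.$$
Let $X_n=\{v:\ v,Dv\in\mathcal A_n,\ \partial_3v|_\Gamma=0\}$. These spaces are reflexive. The operator $\partial_t$ is an isomorphism from $\mathcal A_{n+1}$ onto $\mathcal A_n$, and from $X_{n+1}$ onto $X_n$. We write $C_b^n$ for functions with bounded continuous derivatives up to order $n$.

**Lemma 5.** *$\mathcal A_n$ is an algebra, and $C_b^n$ acts on it by multiplication. If $\mathcal N(t,y,Z)$ is of class $C_b^{n+2}$ for small $Z$, then for small $Z,Z'\in\mathcal A_n$,*
$$\|\mathcal N(\cdot,Z)-\mathcal N(\cdot,Z')\|_{\mathcal A_n}\lesssim\big(\|\mathcal N_Z(\cdot,0)\|_{C_b^n}+\|Z\|_{\mathcal A_n}+\|Z'\|_{\mathcal A_n}\big)\|Z-Z'\|_{\mathcal A_n}. \tag{16}$$

*Proof.* For $j\ge3$, the space $H^{n-j}(E_j)$ is an algebra, because $E_j$ is one and $n-j\ge1$.

For the other components of the norm, expand the time derivatives by Leibniz's rule. Every factor except one carries at most $\lfloor n/2\rfloor\le n-4$ time derivatives. Such a factor lies in $L^\infty(E_3)$, so it multiplies $E_0,E_1,E_2$ and $L^2(\Sigma)$. The norm involves at most $n$ derivatives, so $C_b^n$ acts by multiplication.

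The same count in the chain rule gives $\|\mathcal N_Z(\cdot,Z)-\mathcal N_Z(\cdot,0)\|_{\mathcal A_n}\lesssim\|Z\|_{\mathcal A_n}$. Integrating $\mathcal N_Z$ along the segment from $Z'$ to $Z$ gives (16). ∎

**Lemma 6.** *Let $a=\bar a+\sigma_0+\sigma_1$, where each $\sigma_i$ is symmetric and $\sigma_i^{3\beta}=0$ on $\Gamma$ for $\beta\ne3$. Suppose that $\delta=\|\sigma_0\|_{C_b^{n+1}}+\|\sigma_1\|_{\mathcal A_{n+1}}$ is small. Let $F=\partial_\alpha F^\alpha$ with $F^\alpha\in\mathcal A_{n+1}$, and let $G\in\mathcal A_n$. Then (10) has a unique solution in $X_n$, and*
$$\|v\|_{X_n}\lesssim\mathcal R:=\sum_\alpha\|F^\alpha\|_{\mathcal A_{n+1}}+\|G\|_{\mathcal A_n}. \tag{17}$$

*Proof.* The matrix $a$ is admissible, so uniqueness follows from (12). Extend $\sigma_0$ to negative times by higher-order reflection in $t$. Mollify $\sigma_0,\sigma_1,F^\alpha,G$ in time with a kernel supported in $t>0$. Lemma 3 solves the mollified problems. By weak compactness, it suffices to prove (17) for these solutions. Put $\sigma=\sigma_0+\sigma_1$.

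*The top time derivative.* With $K$ as in (13),
$$L_a\partial_t^nv=\partial_\alpha(\partial_t^nF^\alpha-K^\alpha),\qquad B_a\partial_t^nv=\partial_t^nG-K^1 .$$
We claim that $\|K\|_{H^1(\Omega_T)}\lesssim\delta\|v\|_{X_n}$. We must estimate the products $\partial_t^i\sigma\,\partial_t^lDv$ with $i\ge1$. They are needed in $L^2(H^1)$ when $i+l=n$, and in $L^2(L^2)$ when $i+l=n+1$.

For $\sigma_0$ this is immediate. For $\sigma_1$, both factors lie in the required space. Also either $i\le n-3$ or $l\le3\le n-4$, so one factor lies in $L^\infty(E_3)$. This proves the claim.

Put $N_j=\|(v,Dv)\|_{H^{n-j}(E_j)}$. Lemma 4 and integration in time give
$$N_0+\|(v,Dv)|_\Sigma\|_{H^n(L^2(\Sigma))}\lesssim\mathcal R+\delta\|v\|_{X_n}.$$

*The spatial derivatives.* Write (10) as
$$\Delta_0v=\bar a^{00}v_{tt}+2\bar a^{01}\partial_1v_t-\partial_\alpha(F^\alpha-\sigma^{\alpha\beta}\partial_\beta v),$$
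$$\bar a^{11}\partial_1v=G-\sigma^{1\beta}\partial_\beta v-(b+\bar a^{10})v_t\quad\text{on }\Sigma .$$
Since $E_{j-1}\subset Y_j$, the operator $D$ maps $\mathcal A_n$ into $H^{n-j}(Y_j)$. For the same reason, $N_{j-1}$ controls $v_t$ and $Dv_t$ in $H^{n-j}(Y_j)$, and hence $v_t$ in $H^{n-j}(E_j)$. Lemmas 2 and 5 give
$$N_j\lesssim N_{j-1}+\mathcal R+\delta\|v\|_{X_n}\qquad(1\le j\le k+1).$$
Combining these inequalities and absorbing the $\delta$ terms proves (17). ∎

## 6. Proof of Theorem 3

Put $m=k+7$.

**Step 1: removing the initial data.** The slip condition for $\Phi^-$ gives $q_-W_1=N\cdot\nabla(\Phi^--q_-x_1)$ on the wall. So $W_1$, and hence $\xi_1-x_1$, is $O(\epsilon)$ in $H^{s-1}$.

The function $\bar u=u_b$ corresponds to $\phi=\mu\xi_1$. For this $\phi$, both $D\Phi^\pm$ differ from their background values by $O(\epsilon)$ in $H^{s-2}$. Thus $u_b$ satisfies (7) up to errors that are $O(\epsilon)$ in $H^{s-3}$, even though $W$ need not decay.

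Let $U$ be the formal Taylor polynomial of $\bar u$ in $t$, of degree $m+2$. Each coefficient is computed from finitely many derivatives of the data. So if $s=s(k)$ is large enough, then $U-u_b=O(\epsilon)$ in $H^{m+8}(\Omega_T)$, and $\ell$ is within $O(\epsilon)$ of the flat Lagrangian in $C_b^{m+5}$, for $\zeta$ near $Du_b$.

From now on, square brackets after a function denote evaluation on a function and its gradient. Define the residuals
$$f=(\ell_{\bar u}-\partial_\alpha\ell_{\zeta_\alpha})[U],\qquad g=e^{-y_1}\,(\Lambda-\ell_{\zeta_1})[U]\big|_\Sigma .$$
They are $O(\epsilon)$ in $H^{m+1}(\Omega_T)$. By construction and compatibility, their time derivatives of order at most $m$ vanish at $t=0$, and $\partial_3U=0$ on $\Gamma$. Extending by zero gives $\|(f,g)\|_{\mathcal A_m}\lesssim\epsilon$.

Write $\bar u=U+w$, and define
$$A^\alpha=\ell_{\zeta_\alpha}[U+w]-\ell_{\zeta_\alpha}[U],\qquad S=\ell_{\bar u}[U+w]-\ell_{\bar u}[U],\qquad H=\Lambda[U+w]-\Lambda[U]+bw_t .$$
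These are functions of $(t,y)$ and $Z=(w,Dw)$. It suffices to find $w\in X_m$ with
$$\partial_\alpha A^\alpha=S+f,\qquad A^1+bw_t=H+g\ \text{ on }\Sigma. \tag{18}$$

**Step 2: the iteration.** By the chain rule,
$$\partial_t(A^\alpha)=a^{\alpha\beta}\partial_\beta w_t+R^\alpha,\qquad a=\ell_{\zeta\zeta}[U+w],\qquad R^\alpha=A^\alpha_t+A^\alpha_ww_t .$$
Here $A_t^\alpha$ and $A_w^\alpha$ are partial derivatives of $A^\alpha(t,y,w,Dw)$.

The functions $R^\alpha,S,H$ vanish at $Z=0$. Their $Z$-derivatives at $Z=0$ vanish in the unperturbed problem; for $H$ this is the definition of $b$. These derivatives are therefore $O(\epsilon)$ in $C_b^m$.

Given $w$ in the ball $\mathbb B=\{\|w\|_{X_m}\le C_1\epsilon\}$, evaluate $a,R,S,H$ at $w$ and solve
$$L_av=\partial_t(S+f)-\partial_\alpha R^\alpha,\qquad B_av=\partial_t(H+g)-R^1,\qquad v\in X_{m-1}. \tag{19}$$
Lemma 6 applies with $n=m-1$, $\sigma_0=\ell_{\zeta\zeta}[U]-\bar a$ and $\sigma_1=a-\ell_{\zeta\zeta}[U]$, by (8) and (16). Define $\mathcal Tw=\int_0^tv\,dt'$. Estimates (16) and (17) give
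$$\|\mathcal Tw\|_{X_m}\le C_0\epsilon+C(C_1)\epsilon^2,$$
with $C_0$ independent of $C_1$. Take $C_1=2C_0$ and $\epsilon$ small. Then $\mathcal T$ maps $\mathbb B$ into itself.

**Step 3: contraction.** Take $w,w'\in\mathbb B$, and let primes denote evaluation at $w'$. The difference $v-v'$ solves (10) with matrix $a$. Its data are the differences of the right sides of (19), together with the terms
$$-\partial_\alpha\big((a-a')^{\alpha\beta}\partial_\beta v'\big)\ \text{ in }\Omega,\qquad -(a-a')^{1\beta}\partial_\beta v'\ \text{ on }\Sigma .$$
By Lemma 5 and the bound $\|v'\|_{X_{m-1}}\lesssim\epsilon$,
$$\big\|\big(R-R',\ S-S',\ H-H',\ (a-a')Dv'\big)\big\|_{\mathcal A_{m-1}}\lesssim\epsilon\|w-w'\|_{X_{m-1}} .$$
Lemma 6 with $n=m-2$ gives $\|\mathcal Tw-\mathcal Tw'\|_{X_{m-1}}\lesssim\epsilon\|w-w'\|_{X_{m-1}}$.

The ball $\mathbb B$ is weakly compact in $X_m$, hence closed in $X_{m-1}$. So $\mathcal T$ has a fixed point $w$ when $\epsilon$ is small. For $v=w_t$, system (19) is the time derivative of (18). Integrating from $t=0$ gives (18).

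**Step 4: the estimate.** We have $Dw=O(\epsilon)$ in $H^{m-j}(E_j)$ for $j\le k+1$. For $l\ge1$ and $i+l\le k-1$, the choice $j=l+2$ bounds $r^{l-1}\partial_t^i\nabla^lDw$ in $L^\infty(L^2\cap L^p)$. The choice $j=3$ bounds the remaining derivatives in (4), and also $\partial_tDw$ in $L^\infty$.

The original unknown $u=x_1$ is a function of $(U+w,y_2,y_3)$. By Lemma 5, $(u,Du)$ differs from its value at $w=0$ by $O(\epsilon)$ in $\mathcal A_m$. By Step 1, that value differs from $(u_b,Du_b)$ by $O(\epsilon)$ in $H^{m+1}(\Omega_T)$. This proves (4). Since $Du$ is uniformly close to $Du_b$, the hodograph transformation is invertible and yields a solution of (1) and (2).

**Step 5: uniqueness.** Let $\bar u,\bar u'$ come from two solutions satisfying (4). Their difference $v$ lies in $H^2(\Omega_T)$ and has zero Cauchy data. The matrix
$$a=\int_0^1\ell_{\zeta\zeta}[\bar u'+\theta v]\,d\theta$$
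is admissible, by (4) and (8). Subtract the two copies of (7). The derivatives of $\ell$ involving $\bar u$ are $O(\epsilon)$, and $d\Lambda=-b\,d\zeta_0+O(\epsilon)$. Therefore
$$\|L_av\|_{L^2(\Omega_T)}+\|B_av\|_{L^2(\Sigma_T)}\lesssim\epsilon\big(\|v\|_{H^1(\Omega_T)}+\|(v,Dv)\|_{L^2(\Sigma_T)}\big).$$
For small $\epsilon$, Lemma 4 gives $v=0$. ∎
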